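\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F(M)}
\newcommand{\Lip}{\mathrm{Lip}_0}
\newcommand{\Mt}{\widetilde M}
\newcommand{\bM}{\beta\widetilde M}
\newcommand{\Rep}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator{\PC}{PC}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Super Daugavet points and $\Delta$-points]{Super Daugavet points and $\Delta$-points in arbitrary Lipschitz-free spaces}
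\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be any metric space and let $\mu\in S_{\F}$. We prove that $\mu$ is a super Daugavet point if, and only if, it is at distance two from every point of weak-to-norm continuity of $B_{\F}$, and we characterize these points of continuity. We also prove that $\mu$ is a $\Delta$-point if, and only if, every slice containing $\mu$ contains molecules defined by arbitrarily close points. This solves a problem of Veeorg and removes every restriction on $M$ and $\mu$ from a theorem of Jung and Rueda Zoca. It follows that all $\Delta$-points of $\F$ are super $\Delta$-points, whereas a Daugavet point need not be a super Daugavet point, even when $M$ is compact.
\end{abstract}

\subjclass[2020]{Primary 46B04; Secondary 46B20, 49Q22}
\keywords{Lipschitz-free spaces; Daugavet points; $\Delta$-points; points of continuity; de Leeuw representations}

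\maketitle

\section{Introduction}

A Banach space $X$ has the \textit{Daugavet property} when $\|I+T\|=1+\|T\|$ for all rank-one operators $T$ on $X$. By \cite{kssw}, this happens exactly when each point of $S_X$ is almost at distance two from some element of each slice of $B_X$. By \cite{shv}, slices may be replaced here with non-empty relatively weakly open sets. The pointwise versions of these conditions were introduced in \cite{ahlp} for slices and in \cite{mpr} for weakly open sets. A point $x\in S_X$ is
\begin{itemize}
\item a \textit{Daugavet point} if $\sup_{y\in S}\|x-y\|=2$ for every slice $S$ of $B_X$, and a \textit{$\Delta$-point} if this holds for the slices containing $x$;
\item a \textit{super Daugavet point} if $\sup_{y\in W}\|x-y\|=2$ for every non-empty relatively weakly open $W\subseteq B_X$, and a \textit{super $\Delta$-point} if this holds for those $W$ containing $x$.
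\end{itemize}
Using convex combinations of slices instead, one obtains the \textit{ccs Daugavet points} and the \textit{ccs $\Delta$-points} \cite{mpr}.

Jung and Rueda Zoca \cite{jr} started the study of such points in Lipschitz-free spaces $\F$. They proved the following theorem for compact $M$, and Veeorg later removed the compactness assumption.

\begin{theorem}[{\cite[Theorem 3.2]{jr}, \cite[Theorem 2.1]{vee1}}]\label{theo:knowndauga}
An element $\mu\in S_{\F}$ is a Daugavet point if, and only if, it is at distance two from every denting point of $B_{\F}$.
\end{theorem}

For $\Delta$-points, the natural candidate for a characterization is the following condition:
\begin{equation}\label{eq:short}
\begin{gathered}
\text{for every $\eps>0$, every slice of $B_{\F}$ containing $\mu$}\\
\text{contains a molecule $m_{u,v}$ with $d(u,v)<\eps$.}
\end{gathered}
\end{equation}
This condition is always sufficient. Its necessity was proved for molecules in \cite[Section 4]{jr} and for convex combinations of molecules in \cite[Theorem 4.4]{vee1}. In \cite[Section 3]{vee2} it was proved for all $\mu$ when $M$ is proper, or when $M$ satisfies a finiteness condition on its denting molecules. A metric description of the finitely supported $\Delta$-points was given in \cite[Section 6]{aal}. The general case is \cite[Problem 2]{vee1} and, to our knowledge, has remained open.

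The aim of this paper is to solve this problem and to extend both characterizations from slices to weakly open sets, with no assumption on $M$ or on $\mu$.

The paper is organized as follows. Section \ref{sect:notation} contains the notation and three lemmas. In Section \ref{sect:daugavet} we describe the set $\PC$ of points of weak-to-norm continuity of $B_{\F}$, which turn out to be exactly the quasi-denting points (Theorem \ref{theo:pc}). We then prove in Theorem \ref{theo:superdauga} that
$$\inf_W\,\sup_{y\in W}\|\mu-y\|=\min\{2,\dist(\mu,\PC)\}\qquad(\mu\in S_{\F}),$$
where $W$ runs over the non-empty relatively weakly open subsets of the ball. Thus $\mu$ is a super Daugavet point if, and only if, it is at distance two from every point of continuity. Denting points do not suffice for this, even if $M$ is compact (Example \ref{examp:circle}). In Section \ref{sect:delta} we prove that \eqref{eq:short} always characterizes $\Delta$-points, and that every $\Delta$-point of $\F$ is a super $\Delta$-point (Theorem \ref{theo:delta}). From this we derive a description of the ccs $\Delta$-points, and a purely metric criterion for the elements induced by measures.

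\section{Notation and preliminary results}\label{sect:notation}

All Banach spaces are real. A point $x\in B_X$ is a \textit{point of continuity} if the identity $(B_X,w)\to(B_X,\|\cdot\|)$ is continuous at $x$. It is \textit{quasi-denting} if, for every $\eps>0$, it lies in a slice of $B_X$ contained in $K+\eps B_X$ for some compact set $K$.

Throughout, $M$ is a metric space with base point $0$, and $B(x,r)$ is a closed ball of $M$. We take $M$ to be infinite, as there are no $\Delta$-points otherwise. We also take $M$ to be complete, which changes neither $\F$ nor condition \eqref{eq:short}. The space $\Lip(M)$ consists of the Lipschitz functions vanishing at $0$, normed by the Lipschitz constant. Its predual $\F$ is the closed span of the evaluations $\delta_x$; see \cite{weaver}. From now on we write
$$X:=\F,\qquad B:=B_X,\qquad B^{**}:=B_{X^{**}}.$$
A Lipschitz function $f$ with $f(0)\neq0$ acts on $X^{**}$ as $f-f(0)$. The \textit{molecules} are the elements $m_{u,v}:=(\delta_u-\delta_v)/d(u,v)$, where $(u,v)$ belongs to
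$$\Mt:=\{(u,v)\in M\times M:u\neq v\}.$$
Their closed convex hull is $B$. The norm of a finitely supported element is the infimum of $\sum_j b_jd(u_j,v_j)$ over its finite representations $\sum_j b_j(\delta_{u_j}-\delta_{v_j})$ with $b_j>0$.

We use de Leeuw's representation of functionals \cite{deleeuw}, as developed by Aliaga, Perneck\'a and Smith \cite{aps1,aps2}. The map $(u,v)\mapsto m_{u,v}$ is norm continuous on $\Mt$. It extends to a weak$^*$ continuous map $\zeta\mapsto m_\zeta$ from the Stone--\v Cech compactification $\bM$ into $B^{**}$. Continuous functions $\Mt\to[0,\infty)$ are extended continuously to $\bM$, with values in $[0,\infty]$. We apply this in particular to $d$ and to
$$\omega(u,v):=\max\{d(u,0),d(v,0)\}.$$
The set $\Mt$ is completely metrizable, hence Borel in $\bM$, and it is disjoint from the compact set
$$D:=\{\zeta\in\bM:d(\zeta)=0\}.$$

Let $\mathcal P$ be the weak$^*$ compact convex set of Radon probability measures on $\bM$. For $P\in\mathcal P$ define $\bary(P)\in B^{**}$ by
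$$\bary(P)(f):=\int m_\zeta(f)\,dP(\zeta)\qquad(f\in\Lip(M)).$$
The map $\bary$ is affine and weak$^*$ continuous, and its range contains the molecules, so it is onto $B^{**}$. Hence
$$\Rep(\varphi):=\{P\in\mathcal P:\bary(P)=\varphi\}$$
is non-empty and compact for every $\varphi\in B^{**}$. If $P(Z)=1$ for a compact set $Z$, then $\bary(P)$ belongs to the weak$^*$ closed convex hull of $\{m_\zeta:\zeta\in Z\}$. If $P(\Mt)=1$, then $\bary(P)$ is a Bochner integral of molecules, so it belongs to $B$ \cite[Proposition 2.6]{aps1}.

We need the following two facts from \cite{jr}.

\begin{lemma}[{\cite[Theorem 2.6, Lemma 2.2 and Remark 2.4]{jr}}]\label{lemma:jr}\leavevmode
\begin{enumerate}
\item If $x\in X$ and $a\geq0$, then $\|x-am_{u,v}\|\to\|x\|+a$ as $d(u,v)\to0$.
\item If $\mu\in S_X$ is a $\Delta$-point and $\eta>0$, then every slice of $B$ containing $\mu$ contains a molecule $m$ with $\|\mu-m\|>2-\eta$.
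\end{enumerate}
\end{lemma}

In \cite{jr}, part (1) is stated for $\|x\|=a=1$. The general case follows from the inequality $\|by+az\|\geq\max\{a,b\}\|y+z\|-|a-b|$, valid for unit vectors $y,z$ and $a,b\geq0$.

The next lemma is obtained by choosing short molecules one after another, as is done for extreme molecules in \cite[Section 4.3]{mpr}.

\begin{lemma}\label{lemma:replace}
Let $P\in\mathcal P$ satisfy $P(D)=1$, and let $O\subseteq X^{**}$ be a weak$^*$ open set containing $\bary(P)$. Given $x\in X$, $t\geq0$ and $\eps>0$, there is $y\in O\cap B$ such that
$$\|x-ty\|>\|x\|+t-\eps.$$
\end{lemma}

\begin{proof}
The set $O$ contains a convex combination $\sum_{j=1}^n\lambda_jm_{\zeta_j}$ with $\zeta_j\in D$. Take neighbourhoods $U_j$ of $\zeta_j$ such that $\sum_j\lambda_jm_{\xi_j}\in O$ whenever $\xi_j\in U_j$. Each $U_j$ contains pairs $(u,v)\in\Mt$ with $d(u,v)$ arbitrarily small. By Lemma \ref{lemma:jr}(1) we can therefore choose $(u_j,v_j)\in U_j$ successively so that the vectors $x_0:=x$ and $x_j:=x_{j-1}-t\lambda_jm_{u_j,v_j}$ satisfy
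$$\|x_j\|>\|x_{j-1}\|+t\lambda_j-\eps/n.$$
Then $y:=\sum_j\lambda_jm_{u_j,v_j}$ is as required.
\end{proof}

Let $G_\infty$ be the set of $1$-Lipschitz functions on $M$ with bounded support. For $0<\tau<\infty$, let $G_\tau$ be the set of $1$-Lipschitz functions $g$ with $|g|\leq\tau$ which vanish outside a finite union of balls of radius $\tau$. The formula
$$p_\tau(\varphi):=\sup_{g\in G_\tau}\varphi(g)\qquad(0<\tau\leq\infty)$$
defines weak$^*$ lower semicontinuous seminorms on $X^{**}$, dominated by the norm.

The seminorm $p_\infty$ agrees with the norm on $X$. Indeed, let $f\in B_{\Lip(M)}$ and $h:=\max\{2R-d(\cdot,0),0\}$. Then $\max\{\min\{f,h\},-h\}$ belongs to $G_\infty$ and equals $f$ on $B(0,R)$. This proves the equality for finitely supported elements, which are dense. A similar truncation is used in \cite[Section 3]{vee2}.

\begin{lemma}\label{lemma:bounded}
Let $\varphi\in B^{**}$ satisfy $p_\infty(\varphi)=1$ and let $\eps>0$. Then there is $R>0$ such that, for every $P\in\mathcal P$,
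$$P(\{\omega>R\})\leq2\eps+2\|\varphi-\bary(P)\|.$$
\end{lemma}

\begin{proof}
Take $g\in G_\infty$ with $\varphi(g)>1-\eps$. Let $C,R_0>0$ be such that $|g|\leq C$ and $g=0$ outside $B(0,R_0)$, and put $R:=R_0+2C$. If $\omega(u,v)>R$, then $g$ vanishes at one of the points $u,v$, and either it vanishes at both or $d(u,v)>2C$. So $m_{u,v}(g)\leq\frac12$. By density, $m_\zeta(g)\leq\frac12$ on the open set $\{\omega>R\}$. Therefore
\[1-\eps-\|\varphi-\bary(P)\|\leq\bary(P)(g)\leq1-\tfrac12P(\{\omega>R\}).\qedhere\]
\end{proof}

\section{Super Daugavet points}\label{sect:daugavet}

A super Daugavet point is at distance two from every point of continuity of the ball, as observed in \cite{mpr}. The converse fails in general: the ball of $c_0$ has neither points of continuity nor Daugavet points. To prove the converse in $\F$, we will extract a point of continuity from a generic element of the bidual ball.

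\begin{definition}
We call $\varphi\in B^{**}$ \textit{regular} if the restrictions to $(B^{**},w^*)$ of $p_\infty$ and of all the seminorms $p_{1/k}$, $k\in\mathbb N$, are continuous at $\varphi$.
\end{definition}

A real lower semicontinuous function on a compact Hausdorff space is continuous at the points of a residual set. Hence the regular elements are weak$^*$ dense in $B^{**}$.

Moreover, every point of continuity $\nu$ of $B$ is regular. Indeed, given $\eps>0$, there is a weak$^*$ open set $O\ni\nu$ with $O\cap B\subseteq\nu+\eps B$. Goldstine's theorem then gives $O\cap B^{**}\subseteq\nu+\eps B^{**}$.

The following proposition is our substitute for the compactness of $M$.

\begin{proposition}\label{prop:regular}
If $\varphi\in B^{**}$ is regular and $P\in\Rep(\varphi)$, then $P(\Mt\cup D)=1$.
\end{proposition}

\begin{proof}
The sphere $S_X$ is weak$^*$ dense in $B^{**}$ and $p_\infty=1$ on it, so $p_\infty(\varphi)=1$. By Lemma \ref{lemma:bounded}, $\omega$ is finite $P$-almost everywhere, and hence so is $d\leq2\omega$.

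For $x\in M$, let $d_1^x$ and $d_2^x$ be the extensions to $\bM$ of $(u,v)\mapsto d(u,x)$ and $(u,v)\mapsto d(v,x)$. The functions $\rho_i:=\inf_{x\in M}d_i^x$ are upper semicontinuous. Suppose that $\rho_1(\zeta)=\rho_2(\zeta)=0$ and $d(\zeta)>0$, and let $(u_\alpha,v_\alpha)$ be a net in $\Mt$ converging to $\zeta$. Then $(u_\alpha)$ and $(v_\alpha)$ are Cauchy nets, so they converge in $M$ to points at distance $d(\zeta)$. Thus $\zeta\in\Mt$.

Assume now that $P(\Mt\cup D)<1$. By the previous paragraph and inner regularity, there are a compact set $Z\subseteq\bM$ with $t:=P(Z)>0$, numbers $\tau=1/k$ and $R>0$, and an index $i\in\{1,2\}$ such that
$$5\tau\leq d\leq R\quad\text{and}\quad\rho_i\geq5\tau\quad\text{on }Z.$$
We take $i=1$. For $i=2$, exchange the roles of $u$ and $v$ below and change the sign of the added bump function.

\smallskip
\noindent\textbf{Claim.} \textit{Let $\psi\in X^{**}$, $a\geq0$, $\eps>0$, and let $U$ be a neighbourhood of a point $\zeta\in Z$. Then there is $(u,v)\in U\cap\Mt$ such that}
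$$p_\tau(\psi+am_{u,v})\geq p_\tau(\psi+am_\zeta)+\frac{a\tau}{2R}-\eps.$$

Note first that if $g_1,g_2\in G_\tau$ and the sets $\{g_1\neq0\}$ and $\{g_2\neq0\}$ are at distance at least $2\tau$, then $g_1+g_2\in G_\tau$. For $u\in M$ consider the bump function
$$h_u:=\max\{\tau-d(\cdot,u),0\}\in G_\tau.$$
If $u_1,\ldots,u_n$ have mutual distances greater than $4\tau$, then all the sums $\sum_j\pm h_{u_j}$ belong to $G_\tau$, whence $\sum_j|\psi(h_{u_j})|\leq\|\psi\|$. It follows that the set $\{u\in M:|\psi(h_u)|\geq\eps/3\}$ is covered by the balls $B(x,4\tau)$ with $x$ in some finite set $F_1$.

Choose $g\in G_\tau$ with
$$(\psi+am_\zeta)(g)>p_\tau(\psi+am_\zeta)-\eps/3,$$
and a finite set $F_2$ such that $g$ vanishes outside $\bigcup_{x\in F_2}B(x,\tau)$. Since $d_1^x(\zeta)\geq5\tau$ for all $x\in M$, we can find $(u,v)\in U\cap\Mt$ such that
\begin{gather*}
d(u,x)>4\tau\quad\text{for all }x\in F_1\cup F_2,\\
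\tau<d(u,v)<2R,\qquad a\,|m_{u,v}(g)-m_\zeta(g)|<\eps/3.
\end{gather*}
Then $g+h_u\in G_\tau$, $|\psi(h_u)|<\eps/3$ and $m_{u,v}(h_u)=\tau/d(u,v)>\tau/(2R)$. Evaluating $\psi+am_{u,v}$ at $g+h_u$ proves the Claim.

\smallskip
Put $c:=t\tau/(8R)$. By regularity there is a weak$^*$ open set $O\ni\varphi$ such that $|p_\tau-p_\tau(\varphi)|<c$ on $O\cap B^{**}$. Splitting $P$ along $Z$, write $\varphi=(1-t)\varphi_1+t\kappa$, where $\varphi_1\in B^{**}$ and $\kappa$ lies in the weak$^*$ closed convex hull of $\{m_\zeta:\zeta\in Z\}$. Then $O\cap B^{**}$ contains an element
$$\varphi'=(1-t)\varphi_1+\sum_{j=1}^na_jm_{\zeta_j},\qquad\zeta_j\in Z,\quad a_j\geq0,\quad\sum_ja_j=t.$$
There are neighbourhoods $U_j$ of $\zeta_j$ such that this expression stays in $O$ when each $\zeta_j$ is moved inside $U_j$. Move the points $\zeta_j$ one at a time by means of the Claim, taking $\eps=c/n$ and letting $\psi$ be the sum of the remaining terms. We obtain $\varphi''\in O\cap B^{**}$ with
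$$p_\tau(\varphi'')\geq p_\tau(\varphi')+4c-c>p_\tau(\varphi)+2c.$$
This contradicts the choice of $O$.
\end{proof}

We can now identify the points of continuity.

\begin{theorem}\label{theo:pc}
Let $\nu\in B_{\F}$. The following assertions are equivalent:
\begin{enumerate}
\item $\nu$ is a point of continuity.
\item Every $P\in\Rep(\nu)$ is concentrated on $\Mt$.
\item $\nu$ is quasi-denting.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Let $P\in\Rep(\nu)$. Since $\nu$ is regular, $P(\Mt\cup D)=1$. Suppose that $t:=P(D)>0$. Then $\nu=z+t\bary(P_0)$ with $z\in(1-t)B$ and $P_0(D)=1$. Let $O$ be any weak$^*$ open set containing $\nu$. Apply Lemma \ref{lemma:replace} to $x=\nu-z$ and the open set $\{\psi:z+t\psi\in O\}$. It gives $y\in B$ such that $z+ty\in O\cap B$ and $\|\nu-(z+ty)\|>t/2$. This contradicts (1).

(2)$\Rightarrow$(3). Fix $0<\eps<1$. Every $(u,v)\in\Mt$ has an open neighbourhood $U$ in $\bM$ such that $\|m_\zeta-m_{u,v}\|\leq\eps$ for all $\zeta\in U$. Indeed, by norm continuity this can be arranged for $\zeta\in U\cap\Mt$, and it extends to $U$ because balls of $X^{**}$ are weak$^*$ closed.

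For each finite union $V$ of such neighbourhoods, consider the compact convex set
$$C_V:=\{P\in\mathcal P:P(V)\leq1-\eps\}.$$
These sets are directed downwards. By (2) and inner regularity, their intersection is disjoint from $\Rep(\nu)$. By compactness, some $C_V$ is disjoint from $\Rep(\nu)$. So $\nu$ does not belong to the weak$^*$ compact convex set $\bary(C_V)$, and the Hahn--Banach theorem provides a slice $S$ of $B$ which contains $\nu$ and misses $\bary(C_V)$.

If $x\in S$ and $P\in\Rep(x)$, then $P(V)>1-\eps$. Hence $x$ is within $2\eps$ of the compact convex hull of $0$ and the finitely many molecules defining $V$.

(3)$\Rightarrow$(1). This holds in every Banach space. Let $x_\alpha\to\nu$ weakly in $B$ and let $\eps>0$. There is a compact set $K$ such that eventually $\|x_\alpha-k_\alpha\|\leq\eps$ with $k_\alpha\in K$. Every subnet has a further subnet along which $k_\alpha$ converges in norm to some $k$, and then $\|\nu-k\|\leq\eps$. Therefore $\limsup_\alpha\|x_\alpha-\nu\|\leq2\eps$.
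\end{proof}

\begin{remark}
Condition (2) is stronger than asking that $P(D)=0$ for all $P\in\Rep(\nu)$. Let $M=\{x,y,z_1,z_2,\ldots\}$, where $d(x,z_n)=d(y,z_n)=1$ and all other non-zero distances are $2$. Here $D=\emptyset$. However, $m_{x,y}=\frac12(m_{x,z_n}+m_{z_n,y})$ for all $n$, and any cluster point of the corresponding measures vanishes on $\Mt$. So $m_{x,y}$ is not a point of continuity.
\end{remark}

We come to the main result of this section. It computes the analogue, for weakly open sets, of the Daugavet constant studied in \cite{cj}. We agree that $\dist(\mu,\emptyset)=\infty$.

\begin{theorem}\label{theo:superdauga}
Let $\PC$ be the set of points of continuity of $B_{\F}$. For every $\mu\in\F$,
$$\inf_W\,\sup_{y\in W}\|\mu-y\|=\min\{1+\|\mu\|,\dist(\mu,\PC)\},$$
where $W$ runs over the non-empty relatively weakly open subsets of $B_{\F}$. In particular, for $\mu\in S_{\F}$ the following assertions are equivalent:
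\begin{enumerate}
\item $\mu$ is a super Daugavet point.
\item $\|\mu-\nu\|=2$ for every point of continuity $\nu$ of $B_{\F}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The inequality $\leq$ follows by taking $W=B$ and by taking weak neighbourhoods of small diameter of the points of $\PC$.

For the other inequality, let $W=O\cap B$ be non-empty, with $O$ weak$^*$ open in $X^{**}$. Pick a regular element $\varphi\in O\cap B^{**}$. The function $P\mapsto P(D)$ is upper semicontinuous, so it attains its maximum $t$ over $\Rep(\varphi)$ at some $P$. If $t=1$, Lemma \ref{lemma:replace} gives $\sup_{y\in W}\|\mu-y\|\geq1+\|\mu\|$, and we are done.

Suppose that $t<1$. By Proposition \ref{prop:regular} we can write
$$P=tP_0+(1-t)P_1,\qquad P_0(D)=1,\quad P_1(\Mt)=1,$$
where the first term is absent if $t=0$. Put $\nu:=\bary(P_1)\in B$. We claim that $\nu\in\PC$. If $Q\in\Rep(\nu)$, then $tP_0+(1-t)Q\in\Rep(\varphi)$. Proposition \ref{prop:regular} gives $Q(\Mt\cup D)=1$, and the maximality of $t$ gives $Q(D)=0$. So $Q(\Mt)=1$, and the claim follows from Theorem \ref{theo:pc}.

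If $t=0$, then $\nu=\varphi\in W$ and the proof is complete. Otherwise, fix $\eps>0$ and apply Lemma \ref{lemma:replace} to $P_0$, to $x=\mu-(1-t)\nu$ and to the open set $\{\psi:(1-t)\nu+t\psi\in O\}$. We get $y\in B$ such that $(1-t)\nu+ty\in W$ and
$$\|\mu-(1-t)\nu-ty\|>\|\mu-(1-t)\nu\|+t-\eps\geq\|\mu-\nu\|-\eps.$$
Hence the supremum over $W$ is at least $\dist(\mu,\PC)$.
\end{proof}

The next example shows that Theorems \ref{theo:knowndauga} and \ref{theo:superdauga} describe different sets of points.

\begin{example}\label{examp:circle}
Let $M:=[0,4]\cup\{5\}$, regarded as a subset of the circle $\mathbb R/6\mathbb Z$ with its arc-length metric. We show that $m_{1,3}$ is a Daugavet point but not a super Daugavet point.

Since $M$ is compact, \cite[Theorem 3.2]{jr} says that $m_{1,3}$ is a Daugavet point provided that
$$d(1,3)+d(u,v)\leq\min\{d(1,u)+d(3,v),\,d(1,v)+d(3,u)\}$$
for all $u\neq v$ with no other point of $M$ metrically between them. The only such pairs are $\{0,5\}$ and $\{4,5\}$. For both of them the inequality reads $3\leq\min\{3,5\}$.

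Now define $f(s):=-s/2$ for $s\in[0,4]$ and $f(5):=-1$. Then $\|f\|=1=f(m_{0,4})$, while $|f(m_{u,v})|=\frac12$ whenever $d(u,v)<1$. So every $P\in\Rep(m_{0,4})$ is concentrated on $\{d\geq1\}$, which is contained in $\Mt$ by compactness of $M$. By Theorem \ref{theo:pc}, $m_{0,4}$ is a point of continuity. Finally,
$$\|m_{1,3}-m_{0,4}\|=\tfrac12\|(\delta_1-\delta_0)+(\delta_4-\delta_3)\|\leq1.$$
\end{example}

\section{\texorpdfstring{$\Delta$}{Delta}-points}\label{sect:delta}

By Lemma \ref{lemma:jr}(2), a $\Delta$-point $\mu$ is a limit of convex combinations of molecules that are almost at distance two from $\mu$. We will show that most of the weight of such a combination sits on short molecules.

Approximating $\mu$ by a finitely supported element does not give this directly, because the gain obtained from a finite support may be much smaller than the error of the approximation. We therefore read the combination as a flow and distribute the error among its paths. The error is then compared with a fixed length, and not with a quantity depending on the support.

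\begin{proposition}\label{prop:flow}
Let $\mu\in S_{\F}$, $0<\eps<1$ and $\tau>0$. There is $\eta>0$ with the following property. If a convex combination $\nu=\sum_{i=1}^n\lambda_im_{u_i,v_i}$ satisfies $\|\mu-\nu\|<\eta$ and $\|\mu-m_{u_i,v_i}\|>2-\eta$ for every $i$, then
$$\sum_{i:\,d(u_i,v_i)\geq\tau}\lambda_i\leq6\eps.$$
\end{proposition}

\begin{proof}
We fix the constants in the following order.
\begin{itemize}
\item Let $R$ be given by Lemma \ref{lemma:bounded} for $\mu$ and $\eps$.
\item Take $0<\theta<\eps$ with $7\theta(1+8R/\tau)\leq\eps$.
\item Take a finite set $N\subseteq M$ containing $0$ and an element $\mu_0\in\operatorname{span}\{\delta_x:x\in N\}$ with $\|\mu-\mu_0\|<\theta$.
\item Take $0<\eta<\theta$ with $8R|N|^2\eta/\tau\leq\eps$.
\end{itemize}
Let $\nu$ be as in the statement, with all $\lambda_i>0$. By Lemma \ref{lemma:bounded}, the indices with $\omega(u_i,v_i)>R$ have total weight at most $4\eps$. Call $i$ \textit{long} if $d(u_i,v_i)\geq\tau$ and $u_i,v_i\in B(0,R)$. It remains to prove that the long indices have total weight at most $2\eps$.

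\smallskip
\noindent\textbf{Step 1. Decomposition into paths.}
Since $\mu_0-\nu$ is finitely supported and has norm less than $2\theta$, there is a finite representation
$$\mu_0-\nu=\sum_jb_j(\delta_{u_j'}-\delta_{v_j'}),\qquad b_j>0,\quad\sum_jb_jd(u_j',v_j')<2\theta.$$
Form a directed multigraph with \textit{main} edges $u_i\to v_i$, carrying the flow $a_i:=\lambda_i/d(u_i,v_i)$, and \textit{auxiliary} edges $u_j'\to v_j'$, carrying the flow $b_j$. The length of an edge is the distance between its ends. At a vertex $z\neq0$, outflow minus inflow is the coefficient of $\delta_z$ in $\mu_0$. So the flow is conserved at all vertices outside $N$.

By the flow decomposition theorem \cite[Theorem 3.5]{amo}, there are finitely many directed paths and cycles $\gamma$, with weights $w_\gamma>0$, such that every path starts and ends in $N$, and the flow on each edge is the sum of the weights of those $\gamma$ that use it. Let $x_\gamma$ and $y_\gamma$ be the first and last vertices of $\gamma$, which coincide for a cycle. Then
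$$\mu_0=\sum_\gamma w_\gamma(\delta_{x_\gamma}-\delta_{y_\gamma}).$$

Denote by $\ell(\gamma)$ the length of $\gamma$, by $s(\gamma)$ the total length of its auxiliary edges, and by $L(\gamma)$ the total length of its long main edges. We have
$$\sum_\gamma w_\gamma\ell(\gamma)<1+2\theta,\qquad\sum_\gamma w_\gamma s(\gamma)<2\theta,$$
and $\sum_\gamma w_\gamma d(x_\gamma,y_\gamma)\geq\|\mu_0\|>1-\theta$. Hence the non-negative numbers
$$c(\gamma):=\ell(\gamma)-d(x_\gamma,y_\gamma)+2s(\gamma)$$
satisfy
\begin{equation}\label{eq:defect}
\sum_\gamma w_\gamma c(\gamma)<7\theta.
\end{equation}
Suppose that $\gamma$ has a long edge. Let $p$ be the start of its first long edge and $q$ the end of its last one. Then $\ell(\gamma)\geq d(x_\gamma,p)+L(\gamma)+d(q,y_\gamma)$ and $d(p,q)\leq2R$, so
\begin{equation}\label{eq:L}
L(\gamma)\leq2R+c(\gamma).
\end{equation}

\smallskip
\noindent\textbf{Step 2. Efficient paths with a long edge have small weight.}
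Let $\Gamma$ be the set of those $\gamma$ which have a long edge and satisfy $c(\gamma)<\tau/4$. It contains no cycle, since a cycle with a long edge has $c(\gamma)\geq\tau$. For $x,y\in N$, let $\Gamma_{x,y}$ consist of the paths in $\Gamma$ from $x$ to $y$. We claim that
\begin{equation}\label{eq:class}
\sum_{\gamma\in\Gamma_{x,y}}w_\gamma\leq\frac{4\eta}{\tau}.
\end{equation}
We may assume that there is $\gamma_0\in\Gamma_{x,y}$. Let $u_k\to v_k$ be a long edge of $\gamma_0$. By hypothesis there is $f\in B_{\Lip(M)}$ with $f(\mu-m_{u_k,v_k})>2-\eta$. In particular,
$$f(\nu)>1-2\eta\qquad\text{and}\qquad f(m_{u_k,v_k})<0.$$
Define the \textit{slack} of an edge $u\to v$ as
$$\sigma(u,v):=d(u,v)-f(u)+f(v)\in[0,2d(u,v)].$$
The total slack of a path $\gamma$ from $x$ to $y$ is $\ell(\gamma)-f(x)+f(y)$. For $\gamma_0$ it is at least $\sigma(u_k,v_k)\geq\tau$, and therefore
$$d(x,y)-f(x)+f(y)\geq\tau-c(\gamma_0)>\tfrac34\tau.$$
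Consequently, \emph{every} $\gamma\in\Gamma_{x,y}$ has total slack greater than $\frac34\tau$. Its auxiliary edges contribute at most $2s(\gamma)<\frac14\tau$, so its main edges contribute more than $\frac12\tau$. Summing with the weights,
$$\frac\tau2\sum_{\gamma\in\Gamma_{x,y}}w_\gamma\leq\sum_{i=1}^na_i\sigma(u_i,v_i)=1-f(\nu)<2\eta.$$
This proves \eqref{eq:class}.

\smallskip
\noindent\textbf{Step 3. Conclusion.}
By \eqref{eq:class}, the total weight of $\Gamma$ is at most $4|N|^2\eta/\tau$. The other $\gamma$ with a long edge satisfy $c(\gamma)\geq\tau/4$, so by \eqref{eq:defect} their total weight is at most $28\theta/\tau$. Using \eqref{eq:L} and \eqref{eq:defect}, we obtain
\[\sum_{i\text{ long}}\lambda_i=\sum_\gamma w_\gamma L(\gamma)\leq2R\left(\frac{4|N|^2\eta}{\tau}+\frac{28\theta}{\tau}\right)+7\theta\leq2\eps.\qedhere\]
\end{proof}

For a Lipschitz function $f$, put
$$\|f\|_{\mathrm{loc}}:=\lim_{\tau\to0^+}\sup\{f(m_{u,v}):0<d(u,v)<\tau\},$$
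where the supremum of the empty set is taken to be $0$.

\begin{theorem}\label{theo:delta}
Let $\mu\in S_{\F}$. The following assertions are equivalent:
\begin{enumerate}
\item $\mu$ is a $\Delta$-point.
\item $\mu$ is a super $\Delta$-point.
\item For every $\eps>0$, every slice of $B_{\F}$ containing $\mu$ contains a molecule $m_{u,v}$ with $d(u,v)<\eps$.
\item $f(\mu)\leq\|f\|_{\mathrm{loc}}$ for every $f\in\Lip(M)$.
\item Some $P\in\Rep(\mu)$ is concentrated on $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(5). By Lemma \ref{lemma:jr}(2) and the Hahn--Banach theorem, for every $\eta>0$ the point $\mu$ belongs to the closed convex hull of the molecules $m$ with $\|\mu-m\|>2-\eta$. Proposition \ref{prop:flow} with $\eps=\tau=1/k$, $k\geq2$, then yields finitely supported measures $P_k\in\mathcal P$ such that
$$\|\mu-\bary(P_k)\|<1/k\qquad\text{and}\qquad P_k(\{d\geq1/k\})\leq6/k.$$
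Any cluster point $P$ of $(P_k)$ belongs to $\Rep(\mu)$ and vanishes on each open set $\{d>\tau\}$, $\tau>0$. So $P(D)=1$.

(5)$\Rightarrow$(2) is Lemma \ref{lemma:replace} with $x=\mu$ and $t=1$, and (2)$\Rightarrow$(1) is obvious.

(5)$\Rightarrow$(4). For $\zeta\in D$ we have $m_\zeta(f)\leq\|f\|_{\mathrm{loc}}$. Integrate this inequality against $P$.

(4)$\Rightarrow$(3). Since $\mu\neq0$, condition (4) excludes that $M$ is uniformly discrete. If $\mu$ lies in the slice $\{x\in B:f(x)>c\}$, then $\|f\|_{\mathrm{loc}}>c$, so this slice contains arbitrarily short molecules.

(3)$\Rightarrow$(1) follows from Lemma \ref{lemma:jr}(1).
\end{proof}

Condition (4) defines a closed convex set, and it forces $f(\mu)=0$ whenever $\|f\|_{\mathrm{loc}}=0$. This gives the following consequence.

\begin{corollary}\label{coro:convex}\leavevmode
\begin{enumerate}
\item Every norm-one element of the closed convex hull of the $\Delta$-points of $\F$ is a $\Delta$-point.
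\item If the functions with $\|f\|_{\mathrm{loc}}=0$ separate the points of $\F$, then $\F$ has no $\Delta$-points. In particular, this is so for every uniformly discrete $M$.
\end{enumerate}
\end{corollary}

It is shown in \cite[Section 4.3]{mpr} that extreme molecules which are $\Delta$-points are ccs $\Delta$-points. We can now determine all the ccs $\Delta$-points.

\begin{corollary}\label{coro:ccs}
An element $\mu\in S_{\F}$ is a ccs $\Delta$-point if, and only if, $x$ is a $\Delta$-point whenever $\mu=\lambda x+(1-\lambda)z$ with $x,z\in B_{\F}$ and $0<\lambda\leq1$.
\end{corollary}

\begin{proof}
Let $\mu=\lambda x+(1-\lambda)z$ be a ccs $\Delta$-point, so that $\|x\|=1$, and let $S$ be a slice containing $x$. The set $\lambda S+(1-\lambda)B$ is a convex combination of slices containing $\mu$. Hence
$$2\leq\lambda\sup_{y\in S}\|x-y\|+2(1-\lambda),$$
and $x$ is a $\Delta$-point.

Conversely, let $\mu=\sum_{j=1}^n\lambda_jx_j$ be a convex combination with $\lambda_j>0$ and $x_j$ in a slice $S_j$. By assumption each $x_j$ is a $\Delta$-point, so by Theorem \ref{theo:delta} it is represented by a measure concentrated on $D$. Given $\eps>0$, we apply Lemma \ref{lemma:replace} successively with $t=\lambda_j$ and $x=\mu-\sum_{i<j}\lambda_iy_i$. This produces $y_j\in S_j$ such that $\|\mu-\sum_j\lambda_jy_j\|>2-n\eps$.
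\end{proof}

\begin{remark}
The ccs Daugavet points require no new argument. If such a point exists, then every convex combination of slices has diameter two \cite{mpr}. So there are no denting points, and $\F$ has the Daugavet property by Theorem \ref{theo:knowndauga}. Conversely, under the Daugavet property every point of the sphere is a ccs Daugavet point \cite{shv,mpr}. Thus each of the six notions in the Introduction is characterized in every Lipschitz-free space.
\end{remark}

We finish with a criterion which involves only the metric. Following \cite{aal}, two points $x,y\in M$ are \textit{discretely connectable} if, for every $\eps>0$, there is a chain $x=z_0,z_1,\ldots,z_n=y$ in $M$ such that
$$d(z_{i-1},z_i)<\eps\ \text{ for all }i\qquad\text{and}\qquad\sum_id(z_{i-1},z_i)<d(x,y)+\eps.$$
We allow $x=y$. It is proved in \cite[Section 6]{aal} that $m_{x,y}$ is a $\Delta$-point exactly when $x$ and $y$ are discretely connectable, and that finitely supported $\Delta$-points are convex combinations of such molecules. The next result extends this to measures. The idea of changing the cost of the short steps relative to the long ones comes from that paper.

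\begin{corollary}\label{coro:transport}
Let $\alpha\neq\beta$ be Radon probability measures on $M$ with finite first moments, and let $\mu:=\int\delta_x\,d\alpha(x)-\int\delta_x\,d\beta(x)$. Then $\mu/\|\mu\|$ is a $\Delta$-point if, and only if, some optimal coupling of $\alpha$ and $\beta$ for the cost $d$ is concentrated on the set $E$ of discretely connectable pairs.
\end{corollary}

\begin{proof}
The measures have separable supports, so we may use Kantorovich--Rubinstein duality and the weak compactness of the set of optimal couplings \cite[Chapters 4 and 5]{villani}. In particular, $\|\mu\|=\min_\pi\int d\,d\pi$, where $\pi$ runs over the couplings of $\alpha$ and $\beta$.

If $(x,y)\in E$, then $f(x)-f(y)\leq\|f\|_{\mathrm{loc}}\,d(x,y)$ for every Lipschitz function $f$. Integrating against an optimal coupling concentrated on $E$ gives condition (4) of Theorem \ref{theo:delta} for $\mu/\|\mu\|$.

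Conversely, suppose that $\mu/\|\mu\|$ is a $\Delta$-point. For $\tau>0$, let $d_\tau(x,y)$ be the infimum of the costs of the chains from $x$ to $y$, where a step of length $r$ costs $r$ if $r<\tau$ and $2r$ otherwise. Then $d_\tau$ is a metric with $d\leq d_\tau\leq2d$. The closed sets $E_\tau:=\{d_\tau=d\}$ decrease to $E$ as $\tau$ decreases to $0$.

A function which is $1$-Lipschitz for $d_\tau$ is Lipschitz for $d$ and has $\|f\|_{\mathrm{loc}}\leq1$, so $f(\mu)\leq\|\mu\|$ by Theorem \ref{theo:delta}. By duality for $d_\tau$, there is a coupling $\pi_\tau$ with
$$\int d_\tau\,d\pi_\tau\leq\|\mu\|\leq\int d\,d\pi_\tau.$$
Thus $\pi_\tau$ is optimal for $d$ and is concentrated on $E_\tau$. A weak cluster point of $(\pi_{1/k})$ is an optimal coupling concentrated on every $E_{1/k}$, and hence on $E$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aal} T. A. Abrahamsen, R. J. Aliaga, V. Lima, A. Martiny, Y. Perreau, A. Proch\'azka and T. Veeorg, \textit{Delta-points and their implications for the geometry of Banach spaces}, J. London Math. Soc. \textbf{109} (2024), e12913.

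\bibitem{ahlp} T. A. Abrahamsen, R. Haller, V. Lima and K. Pirk, \textit{Delta- and Daugavet points in Banach spaces}, Proc. Edinb. Math. Soc. \textbf{63} (2020), 475--496.

\bibitem{amo} R. K. Ahuja, T. L. Magnanti and J. B. Orlin, \textit{Network flows}, Prentice Hall, 1993.

\bibitem{aps1} R. J. Aliaga, E. Perneck\'a and R. J. Smith, \textit{Convex integrals of molecules in Lipschitz-free spaces}, J. Funct. Anal. \textbf{287} (2024), 110560.

\bibitem{aps2} R. J. Aliaga, E. Perneck\'a and R. J. Smith, \textit{A solution to the extreme point problem and other applications of Choquet theory to Lipschitz-free spaces}, arXiv:2412.04312.

\bibitem{cj} G. Choi and M. Jung, \textit{The Daugavet and Delta-constants of points in Banach spaces}, arXiv:2307.10647.

\bibitem{jr} M. Jung and A. Rueda Zoca, \textit{Daugavet points and $\Delta$-points in Lipschitz-free spaces}, Studia Math. \textbf{265} (2022), 37--55; arXiv:2010.09357.

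\bibitem{kssw} V. Kadets, R. V. Shvidkoy, G. G. Sirotkin and D. Werner, \textit{Banach spaces with the Daugavet property}, Trans. Amer. Math. Soc. \textbf{352} (2000), 855--873.

\bibitem{deleeuw} K. de Leeuw, \textit{Banach spaces of Lipschitz functions}, Studia Math. \textbf{21} (1961/62), 55--66.

\bibitem{mpr} M. Mart\'in, Y. Perreau and A. Rueda Zoca, \textit{Diametral notions for elements of the unit ball of a Banach space}, Dissertationes Math. \textbf{594} (2024); arXiv:2301.04433.

\bibitem{shv} R. V. Shvidkoy, \textit{Geometric aspects of the Daugavet property}, J. Funct. Anal. \textbf{176} (2000), 198--212.

\bibitem{vee1} T. Veeorg, \textit{Characterizations of Daugavet points and delta-points in Lipschitz-free spaces}, Studia Math. \textbf{268} (2023), 213--233.

\bibitem{vee2} T. Veeorg, \textit{Daugavet- and Delta-points in spaces of Lipschitz functions}, RACSAM \textbf{119} (2025), article 71.

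\bibitem{villani} C. Villani, \textit{Optimal transport: old and new}, Springer, 2009.

\bibitem{weaver} N. Weaver, \textit{Lipschitz algebras}, 2nd ed., World Scientific, 2018.

\end{thebibliography}

\end{document}
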